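# Macdonald Indices of Argyres–Douglas Theories as Limits of Elliptic Hypergeometric Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maruyoshi and Song, and Agarwal, Maruyoshi and Song, proposed elliptic hypergeometric integrals for the superconformal indices of the Argyres–Douglas theories $(A_1,A_m)$ and $(A_1,D_m)$. Their proposal predicts that, as $p\to0$, these integrals tend to the $q$-series found by Buican and Nishinaka and by Song. We prove this for all four families of integrals and in every rank. The proof extends the limits of van de Bult and Rains to multivariate integrals whose coupling parameter tends to zero with $p$.

*Key words:* elliptic hypergeometric integrals; superconformal index; Argyres–Douglas theories; Bailey chain

*Mathematics Subject Classification:* 33D67; 33D70; 81T60

## 1 Introduction

Since the work of Dolan and Osborn [11], elliptic hypergeometric integrals have been studied as superconformal indices of four-dimensional gauge theories. Most identities suggested in this way equate two such integrals; see [8, 15] for recent work. Argyres–Douglas theories lead to a conjecture of a different kind, which equates a singular limit of an integral with a $q$-series.

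The index of such a theory depends on three parameters $p,q,t$, and its value at $p=0$ is called the Macdonald index. For the theories $(A_1,G)$ with $G$ of type $A$ or $D$, Buican and Nishinaka [5] and Song [20] predicted this value from two-dimensional topological field theory. In the notation of Section 2, put

$$\psi^{(2M)}_k=\frac{t^{Mk/2}}{(t)_\infty}\sum_{i+j=k}\frac{(t)_i(t)_j}{(q)_i(q)_j}\,q^{Mij}x^{i-j},$$

$$\psi^{(2M+1)}_{2j}=(-1)^jt^{(M+1)j}q^{Mj^2+\binom j2}\frac{(t)_j}{(q)_j},\qquad \psi^{(2M+1)}_{2j+1}=0 .$$

With $P_k$ the Rogers polynomial, their formulas take the form

$$\mathcal M_{A_{m-3}}=\frac1{(t)_\infty}\sum_{k\ge0}(1-tq^k)\,t^{-k/2}\psi^{(m)}_k, \tag{1.1}$$

$$\mathcal M_{D_m}=\frac{(t^2)_\infty}{(t,t,ty^{\pm2})_\infty}\sum_{k\ge0}(1-tq^k)\frac{(q)_k}{(t^2)_k}\,\psi^{(m)}_kP_k(y). \tag{1.2}$$

In 2016 Maruyoshi and Song [17, 18], and then Agarwal, Maruyoshi and Song [1], argued that these theories are infrared limits of gauge theories with less supersymmetry. This gave an elliptic hypergeometric integral $\mathcal I_G$, over $Sp(N)$ or $SU(N)$, as a candidate for the full index. The two descriptions are compatible only if $\mathcal I_G$ tends to $\mathcal M_G$. The evidence for this consists of series expansions in small rank (see also [12] for recent computations). As far as we know, there has been no proof in general rank.

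Even the existence of the limit is not obvious. The parameters of $\mathcal I_G$ are fractional powers of $p$, and one of them tends to infinity. The integrand therefore has no limit, and an unbounded number of poles cross the contour.

For univariate integrals, van de Bult and Rains [6] studied exactly this kind of degeneration. They give each parameter its own power of $p$, and show that the exponents determine which basic hypergeometric function appears in the limit. When an exponent is negative, they collect the residues of the poles that escape and show that the remaining integral is negligible. We apply this idea to integrals of arbitrary dimension, in which the parameter coupling the variables also tends to zero.

Our main result is the following. The precise statement is Theorem 3.2.

**Theorem 1.1.** *For $G=A_m$ with $m\ge2$, and for $G=D_m$ with $m\ge3$,*

$$\lim_{p\to0}\mathcal I_G=\mathcal M_G .$$

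*For the integrals over $SU(N)$, the limit is taken in each Laurent coefficient in $x$.*

The limit first appears as a multiple sum. For example,

$$\lim_{p\to0}\mathcal I_{A_{2N}}=\sum_{0\le\lambda_1\le\dots\le\lambda_N}\frac{t^{\lambda_1+\dots+\lambda_N}\,q^{\lambda_1^2+\dots+\lambda_N^2}}{(q)_{\lambda_1}(q)_{\lambda_2-\lambda_1}\cdots(q)_{\lambda_N-\lambda_{N-1}}}. \tag{1.3}$$

This is the Andrews–Gordon series, whose relation to the Macdonald index was studied by Foda and Zhu [13]. Each of its terms is the limit of one residue of the integral.

Several of our tools are known. From [6] we take the general strategy, the normalization that removes the poles in the parameters, the breaking of the symmetry $z\mapsto1/z$, and the use of the maximum principle near colliding poles. Multivariate limits with a fixed coupling parameter were obtained by Rains [19]. The residue calculus of Section 4 is modelled on that of van Diejen and Stokman [10, 21]. The final summations use Andrews' Bailey chain [3], which Chern, Tran and Wakhare [7] applied to a different multiple sum for $\mathcal M_{D_{2N+1}}$. The main new ingredient is a Gaussian bound that holds for all residues at once (Lemma 5.2).

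Section 2 fixes notation and Section 3 defines the integrals. In Section 4 we expand a general integral into residues, and in Section 5 we determine its limit. Sections 6 and 7 identify the limit in the symplectic and unitary cases. Section 8 gives examples, and Section 9 lists what remains open.

## 2 Notation

We fix $q$ with $0<|q|<1$ and write

$$(w)_k=\prod_{j=0}^{k-1}(1-wq^j),\qquad \theta(w)=(w,q/w)_\infty,\qquad \langle w\rangle=(w,1/w)_\infty,\qquad \genfrac[]{0pt}{}{j}{r}=\frac{(q)_j}{(q)_r(q)_{j-r}} .$$

Several arguments, or an exponent $\pm$, indicate a product. We often use

$$\theta(wq^d)=(-w)^{-d}q^{-\binom d2}\theta(w). \tag{2.1}$$

For $|p|<1$ put

$$(w;p,q)=\prod_{j,k\ge0}(1-p^jq^kw),\qquad \kappa=\prod_{j\ge1}(1-p^j)(1-q^j).$$

The elliptic gamma function is

$$\Gamma(w)=\frac{(pq/w;p,q)}{(w)_\infty\,(pw;p,q)}, \tag{2.2}$$

and it satisfies $\Gamma(w)\Gamma(pq/w)=1$. The Rogers polynomials are defined by

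$$\sum_{k\ge0}P_k(y)w^k=\frac{(twy^{\pm1})_\infty}{(wy^{\pm1})_\infty}. \tag{2.3}$$

Basic hypergeometric series are written as in [14]. We denote the unit circle by $\mathbb T$, and integrals over tori are taken with the normalized Haar measure. Finally, $v_+=\max(v,0)$.

## 3 The integrals

There are two cases.

- In the *symplectic case* $N\ge1$, the positive roots are $e_i\pm e_j$ ($i<j$) and $2e_i$, and we put $n=N$ and $\varepsilon=2$.
- In the *unitary case* $N\ge2$, the positive roots are $e_i-e_j$ ($i<j$), and we put $n=N-1$ and $\varepsilon=1$.

In both cases $n$ is the rank and the Weyl group has order $\varepsilon^NN!$. We set $\rho_i=n+1-i$ for $1\le i\le N$.

We use $s$ and $t^{1/2}$ as independent variables, and define $p$ by

$$pq=ts^h,$$

where $h$ is given in the following table.

| $G$ | case | $h$ |
|---|---|---|
| $A_{2N}$ | symplectic | $2N+3$ |
| $D_{2N+1}$ | symplectic | $2N+1$ |
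| $A_{2N-1}$ | unitary | $N+1$ |
| $D_{2N}$ | unitary | $N$ |

Thus $p\to0$ at fixed $q,t$ means $s\to0$. Note that $h\ge\varepsilon n+1$, with equality exactly when $G$ is of type $D$.

**Definition 3.1** ([1, 17, 18])**.** Let $|x|=|y|=1$, let $s\ne0$ be small, and let $|t^{1/2}|<|s|^n$. In the symplectic case,

$$\mathcal I_G=\frac1{2^NN!}\prod_{i=1}^N\frac{\kappa\,\Gamma(s)}{\Gamma(s^{2i})\Gamma(ts^{1-2i})}\int_{\mathbb T^N}\prod_\alpha\frac{\Gamma(sz^\alpha)}{\Gamma(z^\alpha)}\prod_{i=1}^N\Gamma(t^{1/2}s^{-N}z_i^{\pm1})F_G(z_i).$$

Here $\alpha$ runs over all roots, and

$$F_{A_{2N}}(z)=\Gamma(t^{1/2}s^{N+1}z^{\pm1}),\qquad F_{D_{2N+1}}(z)=\Gamma(t^{1/2}s^Nz^{\pm1})\,\Gamma(t^{1/2}s^Ny^{\pm2}z^{\pm1}).$$

In the unitary case,

$$\mathcal I_G=\frac1{N!}\prod_{i=2}^N\frac{\kappa\,\Gamma(s)}{\Gamma(s^{i})\Gamma(ts^{1-i})}\int_{\substack{z\in\mathbb T^N\\ z_1\cdots z_N=X}}\prod_\alpha\frac{\Gamma(sz^\alpha)}{\Gamma(z^\alpha)}\prod_{i=1}^N\Gamma(t^{1/2}s^{-n/2}z_i^{\pm1})F_G(z_i).$$

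For $G=A_{2N-1}$ we take $X=x$ and $F_G=1$. For $G=D_{2N}$ we take $X=xy$ and $F_G(z)=\Gamma\big(t^{1/2}s^{n/2}(z/y^2)^{\pm1}\big)$.

In the physics literature the factors $1/\Gamma(ts^{-k})$ are written as $\Gamma(s^{h+k})$.

In the unitary case, write $\mathcal I_G=\sum_{\ell\in\mathbb Z}\mathcal I_G^{(\ell)}X^{-\ell}$. Then $\mathcal I_G^{(\ell)}$ is obtained by inserting $(z_1\cdots z_N)^\ell$ and integrating over all of $\mathbb T^N$.

**Theorem 3.2.** *Fix $0<\tau<1$.*

1. *In the symplectic case, for all sufficiently small $s\neq0$, the function $\mathcal I_G$ continues analytically in $t^{1/2}$ to $|t|\le\tau$. As $s\to0$ it converges to $\mathcal M_G$, uniformly on this disc.*
2. *In the unitary case the same holds for each $\mathcal I^{(\ell)}_G$, and the limit is the coefficient of $X^{-\ell}$ in $\mathcal M_G$.*

**Remark 3.3.** Each Taylor coefficient of $\mathcal I_G$ in $t^{1/2}$ is holomorphic for small $s\ne0$ and involves only finitely many $\ell$. By the theorem it is therefore regular at $s=0$. So in both cases the series expansion of $\mathcal I_G$ contains no negative power of $s$, and its part of degree zero in $s$ is $\mathcal M_G$.

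The proof occupies the next four sections.

## 4 Residues

We first isolate the singular part of the integrand. Let $0<|s|<1$ and $|c|<1$. In the symplectic case put

$$\Delta(z)=\Pi\,\prod_{\alpha>0}\frac{\langle z^\alpha\rangle}{(sz^{\pm\alpha})_\infty}\prod_{i=1}^N\frac1{(bz_i^{\pm1})_\infty},\qquad \Pi=\prod_{i=1}^n(b^2s^{2i-1})_\infty .$$

In the unitary case put

$$\Delta(z)=\Pi\,\prod_{\alpha>0}\frac{\langle z^\alpha\rangle}{(sz^{\pm\alpha})_\infty}\prod_{i=1}^N\frac1{(b/z_i,cz_i)_\infty},\qquad \Pi=\prod_{i=1}^n(bcs^{i-1})_\infty .$$

Let $\Omega_s$ be the region $|s|^n\le|z_i|\le|s|^{-n}$ in the symplectic case. In the unitary case let it be $\omega\le|z_i|\le|s|^{-n}$, for a fixed $\omega\in(0,1)$. For a Weyl-invariant function $f$ holomorphic on $\Omega_s$, and for $|b|<1$, define

$$\Phi=\frac1{\varepsilon^NN!}\int_{\mathbb T^N}f\Delta .$$

A *string* of length $r\le n$ is a sequence of integers $0\le\lambda_1\le\dots\le\lambda_r$. We put $\lambda_0=0$ and

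$$d_i=\lambda_i-\lambda_{i-1},\qquad \xi_i=bs^{i-1}q^{\lambda_i},$$

so that $s\xi_0=b$ and $\xi_i=s\xi_{i-1}q^{d_i}$. The string is *visible* if $r=0$ or $|\xi_r|>1$.

Let $\Delta_\lambda(z_{r+1},\dots,z_N)$ be the iterated residue of $\Delta\prod_{i\le r}dz_i/z_i$, taken at $z_1=\xi_1$, then at $z_2=\xi_2$, and so on. At step $i$ we put $z_i=\xi_i$ and replace the factor $1/(s\xi_{i-1}/z_i)_\infty$ by

$$\frac{(-1)^{d_i}q^{\binom{d_i+1}2}}{(q)_{d_i}(q)_\infty}. \tag{4.1}$$

The next lemma accounts for all the other denominators. We write $z_j=\xi_j$ for $j\le r$. The sign $\sigma$ takes both values $\pm1$ in the symplectic case, and only the value $-1$ in the unitary case.

**Lemma 4.1.** *Let $\lambda$ be visible and let $z_{r+1},\dots,z_N\in\mathbb T$. Each remaining denominator factor of $\Delta_\lambda$ is of one of three kinds.*

*(a) Its argument has modulus at most $\max(|s|,|c|)$.*

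*(b) It is matched with a numerator factor that cancels all its zeros. The matched pairs, for $1\le i\le r$, are*

$$\frac{\langle\xi_iz_j^\sigma\rangle}{(s\xi_{i-1}z_j^\sigma)_\infty}\qquad(i<j\le N),$$

*together with*

$$\frac{\langle\xi_i^2\rangle}{(s\xi_{i-1}\xi_i)_\infty},\quad\frac{(b^2s^{2i-1})_\infty}{(s\xi_i^2)_\infty}\quad\text{(symplectic case)},\qquad\quad \frac{(bcs^{i-1})_\infty}{(c\xi_i)_\infty}\quad\text{(unitary case)}.$$

*(c) It is $(s\xi_rz_j^\sigma)_\infty$ with $j>r$.*

*If $r=n$, every numerator factor occurs in one of the pairs in (b).*

*Proof.* We have $|z^\alpha|\ge1$ for $\alpha>0$. Hence the factors belonging to negative roots are of kind (a). So are the factors $(sz^\alpha)_\infty$ and $(cz_j)_\infty$ that involve only $z_{r+1},\dots,z_N$. Since $b=s\xi_0$, the factors that are left are exactly those listed in (b) and (c).

Each quotient in (b) has the form $\langle wq^d\rangle/(w)_\infty$ or $(w)_\infty/(wq^d)_\infty$ with $d\ge0$, and so is holomorphic for $w\neq0$. The last assertion can be read off from the list. ∎

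Define

$$\Phi_\lambda=\frac1{\varepsilon^{N-r}(N-r)!}\int_{\mathbb T^{N-r}}f(\xi_1,\dots,\xi_r,z_{r+1},\dots,z_N)\,\Delta_\lambda .$$

**Proposition 4.2.** *The function $\Phi$ extends holomorphically to $|b|<|s|^{-n}$. Away from the circles $|bs^iq^k|=1$, where $0\le i<n$ and $k\ge0$, the extension is*

$$\Phi=\sum_{\lambda\ \mathrm{visible}}\Phi_\lambda . \tag{4.2}$$

*If $f$ and $c$ depend holomorphically on a parameter, then $\Phi$ is jointly holomorphic in that parameter and $b$.*

*Proof.* For $|b|<1$ only the empty string is visible, so (4.2) holds. Now let $|b|$ increase. Only finitely many circles are crossed.

By Lemma 4.1, a visible term $\Phi_\lambda$ is holomorphic in $b$ except where some $\xi=s\xi_rq^k$, $k\ge0$, lies on $\mathbb T$. This cannot happen for $r=n$, because $|s\xi_n|<1$. It therefore suffices to show that $\Phi_\lambda$ continues across the whole circle $|\xi|=1$, and that its continuation is $\Phi_\lambda+\Phi_{(\lambda,\lambda_r+k)}$.

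Put $m=N-r$. In the unitary case the integrand of $\Phi_\lambda$ is

$$g(z)\prod_{j>r}\frac1{1-\xi/z_j}.$$

Here $g$ is holomorphic near $\mathbb T^m$ for $b$ near the circle. It is symmetric, and it vanishes when two variables coincide.

The continuation is obtained by integrating each variable over a circle of radius slightly larger than $1$. For $|\xi|>1$, shrink these circles back to $\mathbb T$ one at a time. Each variable contributes the residue at $\xi$. This residue has no pole at $\xi$ in the other variables, because $g$ vanishes there. We thus obtain the integral over $\mathbb T^m$ and $m$ equal residues.

In the symplectic case, $1/(1-\xi/z)$ is replaced by

$$\frac{(1-z^2)(1-z^{-2})}{(1-\xi z)(1-\xi/z)}=\frac{1-z^{-2}}{1-\xi/z}+\frac{1-z^2}{1-\xi z},$$

and $g$ is also invariant under each $z_j\mapsto1/z_j$. For $|\xi|\ne1$ we may therefore replace the left side by $2(1-z^{-2})/(1-\xi/z)$ in any integral over the torus. The previous argument now applies. After restoring the symmetric form in the remaining variables, it gives $2m$ times the residue of the original integrand.

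In both cases the factor $\varepsilon m$ turns the normalization of $\Phi_\lambda$ into that of $\Phi_{(\lambda,\lambda_r+k)}$. Every step preserves holomorphic dependence on parameters. ∎

## 5 Limits to basic hypergeometric series

From now on $b=\beta s^{-n}$ with $0<|\beta|<1$, and $0<|c|<1$. We write

$$S=-\log|s|,\qquad Q=-\log|q|,\qquad \mu_i=\log|z_i|,\qquad e=\mu-S\rho .$$

The function $f$ may depend on $s$, subject to two conditions.

**(F1)** There is a constant $K$, independent of $s$, such that $|f(z)|\le K\exp(K\|e\|)$ for all $z\in\Omega_s$ with $|z_1|\ge\dots\ge|z_N|\ge1$.

**(F2)** As $s\to0$, the function $f(s^{-\rho_1}\eta_1,\dots,s^{-\rho_N}\eta_N)$ converges to a function $f_0(\eta)$. The convergence is locally uniform for $0<|\eta_1|,\dots,|\eta_n|<1$, with $\eta_N\in\mathbb T$ in the unitary case.

For a string of length $n$, put $\beta q^\lambda=(\beta q^{\lambda_1},\dots,\beta q^{\lambda_n})$ and

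$$W_\lambda(a)=\prod_{i=1}^n\frac{a^{\lambda_i}q^{\lambda_i^2}}{(q)_{\lambda_i-\lambda_{i-1}}}.$$

**Proposition 5.1.** *Assume (F1) and (F2). In the symplectic case,*

$$\lim_{s\to0}\,(q)_\infty^n\Phi=\sum_\lambda W_\lambda(\beta^2)f_0(\beta q^\lambda). \tag{5.1}$$

*In the unitary case,*

$$\lim_{s\to0}\,(q)_\infty^n\Phi=\sum_\lambda W_\lambda(\beta c)\int_{\mathbb T}\frac{(-\eta/\beta)^{\lambda_n}q^{-\binom{\lambda_n}2}f_0(\beta q^\lambda,\eta)}{(\beta q^{\lambda_n}/\eta,\ c\eta)_\infty}\frac{d\eta}{2\pi i\eta}. \tag{5.2}$$

*The sums run over strings of length $n$. The convergence is uniform in any family for which $|\beta|$ and $|c|$ are fixed and (F1), (F2) hold uniformly.*

We prove this after two lemmas. The first bounds the terms of (4.2), and the second computes their limits.

Given $\delta>0$, call $|\beta|$ *good* if each number $\log|\beta|+kS$, $0\le k\le n$, has distance at least $\delta$ from $Q\mathbb Z$.

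**Lemma 5.2.** *Let $|\beta|$ lie in a compact subinterval of $(0,1)$, let $s$ be small, and let $\lambda$ be visible. Suppose that $r=n$ or that $|\beta|$ is good. Put $\mu=(\log|\xi_1|,\dots,\log|\xi_r|,0,\dots,0)$. Then*

$$|\Phi_\lambda|\le C\exp\Big(-\frac{\|e\|^2}{2Q}+C\|e\|\Big),$$

*where $C$ is independent of $s$, $\beta$ and $\lambda$.*

*Proof.* Put

$$\gamma(v)=\frac{v_+^2}{2Q}+\frac{v_+}2,\qquad \nu(w)=\inf_{k\ge0}\min\big(1,|1-wq^k|\big).$$

We claim that

$$|(w)_\infty|\asymp\nu(w)\exp\gamma(\log|w|), \tag{5.3}$$

with constants depending only on $q$. Indeed, $\sum_{k\ge0}(v-kQ)_+=\gamma(v)+O(1)$. After dividing each $|1-wq^k|$ by $\max(1,|wq^k|)$, we are left with factors $|1-u_k|$ where $|u_k|=\exp(-|\log|w|-kQ|)$. The factor with the largest $|u_k|$ is comparable to $\nu(w)$, and the product of the others is bounded above and below. This proves (5.3).

Apply (5.3) to all factors of $\Delta_\lambda$, using Lemma 4.1.

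- For kind (a), $\nu$ is bounded below.
- In each pair of kind (b), the contribution of $\nu$ from the numerator is at most a constant times that from the denominator.
- For kind (c), $\nu$ is bounded below, either because $|\beta|$ is good or because $r=n$ and $|s\xi_n|\le|\beta|$.
- The residue (4.1) is $O(\exp(-\gamma(d_iQ)))$, and $d_iQ=\log|s\xi_{i-1}/\xi_i|$.

It follows that

$$|\Delta_\lambda|\le C\exp\Big(\frac{V_2}{2Q}+\frac{V_1}2\Big).$$

Here $V_k$ is the sum of $(\log|w|)_+^k$ over the factors $(w)_\infty$ in the numerator of $\Delta$, minus the same sum over the denominator.

The function $V_1$ is Lipschitz in $\mu$, $\log|\beta|$ and $\log|c|$, uniformly in $S$. It vanishes at $\mu=S\rho$, $|\beta|=|c|=1$, since there the pairs of Lemma 4.1(b) for $r=n$ cancel and all other factors contribute zero. Hence $V_1=O(1+\|e\|)$.

To treat $V_2$, put $B=\log|b|=nS+\log|\beta|$, so that $0\le\mu_i\le B$. A positive root $\alpha$ contributes

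$$(\alpha\cdot\mu)^2-(\alpha\cdot\mu-S)_+^2=2S\,\alpha\cdot\mu-S^2+(S-\alpha\cdot\mu)_+^2 .$$

Let $E=\sum_{\alpha>0}(S-\alpha\cdot\mu)_+^2$. In the symplectic case,

$$V_2-E=4S\rho\cdot\mu-N^2S^2-\sum_{i=1}^N\big((B+\mu_i)^2+(B-\mu_i)^2\big)+\sum_{i=1}^N\big(2B-(2i-1)S\big)^2 .$$

This equals $-2\|e\|^2+2N\log^2|\beta|$.

In the unitary case write $c'=\log|c|$. Replacing $(\mu_i+c')_+^2$ by $(\mu_i+c')^2$ changes $V_2$ by $O(1)$. Up to this error,

$$V_2-E=2S\sum_{i=1}^N(N+1-2i)\mu_i-\binom N2S^2-\sum_{i=1}^N\big((\mu_i+c')^2+(B-\mu_i)^2\big)+\sum_{i=1}^n\big(B+c'-(i-1)S\big)^2 .$$

On substituting $\mu=S\rho+e$, the terms in $S^2$ and in $S$ cancel. What remains is

$$-\sum_{i=1}^N\big((e_i+c')^2+(e_i-\log|\beta|)^2\big)+n\,(c'+\log|\beta|)^2 .$$

So in both cases

$$V_2=-2\|e\|^2+E+O(1+\|e\|).$$

In view of (F1), it remains to prove that $E\le\|e\|^2$.

Let $m=N-r$. Put $g=(S-\mu_r)_+\le S$ if $r\geq1$, and $g=0$ if $r=0$. We have $\mu_i-\mu_{i+1}\ge S$ for $i<r$, and $\mu_r>0$. Hence no positive root involving an index $i<r$ contributes to $E$.

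In the symplectic case this gives

$$E\le m^2S^2+(2m+1)g^2 .$$

The last $m$ coordinates contribute $(1^2+\dots+m^2)S^2\ge m^2S^2$ to $\|e\|^2$. If $g>0$, then $|e_r|=mS+g\ge(m+1)g$, and so $e_r^2\ge(2m+1)g^2$.

In the unitary case $m\ge1$, and

$$E\le\binom m2S^2+mg^2 .$$

The last $m$ coordinates contribute $(0^2+\dots+(m-1)^2)S^2\ge\binom m2S^2$. If $g>0$, then $|e_r|=(m-1)S+g\ge mg$, and so $e_r^2\ge mg^2$. ∎

**Lemma 5.3.** *For a fixed string $\lambda$ of length $n$, the quantity $(q)_\infty^n\Phi_\lambda$ converges to the corresponding term of (5.1) or (5.2), locally uniformly in $0<|\beta|<1$.*

*Proof.* Write $z_i=s^{-\rho_i}\eta_i$, so that $\eta_i=\beta q^{\lambda_i}$ for $i\le n$. The factors $(sz^{-\alpha})_\infty$, $\alpha>0$, tend to $1$. In the unitary case the factors $(cz_N)_\infty$ and $(s\xi_n/z_N)_\infty$ do not depend on $s$, and they give the denominator in (5.2). There remain the residues (4.1) and the pairs of Lemma 4.1(b).

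In each pair the argument $w$ tends to infinity, and

$$\frac{\langle wq^d\rangle}{(w)_\infty}=\frac{\theta(wq^d)}{\theta(w)}\big(1+O(s)\big),\qquad \frac{(w)_\infty}{(wq^d)_\infty}=\frac{\theta(w)}{\theta(wq^d)}\big(1+O(s)\big).$$

By (2.1) these theta quotients are monomials. We compute their product.

In the symplectic case put

$$A_i=(s\xi_{i-1})^{-2d_i}q^{-2\binom{d_i}2}=(bs^{i-1})^{-2d_i}\,q^{-2\binom{\lambda_i}2+2\binom{\lambda_{i-1}}2}.$$

For each $j>i$, the two pairs with $\sigma=\pm1$ together give $A_i$. The pair containing $\langle\xi_i^2\rangle$ gives $A_i(-1)^{d_i}q^{-\binom{d_i+1}2}$, and the last two factors here cancel the numerator of (4.1). The pair containing the $i$th factor of $\Pi$ gives $(b^2s^{2i-1})^{2\lambda_i}q^{2\lambda_i^2-\lambda_i}$. Summation by parts shows that

$$\prod_{i=1}^NA_i^{N+1-i}=\prod_{i=1}^N(bs^{2i-N-1})^{-2\lambda_i}q^{\lambda_i-\lambda_i^2}.$$

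The total is $\prod_i(b^2s^{2N})^{\lambda_i}q^{\lambda_i^2}$. Since $b^2s^{2N}=\beta^2$, this gives the term of (5.1).

In the unitary case the pair with indices $i<j$ gives

$$(-s^{j-i}\eta_j/\beta)^{d_i}\,q^{-\binom{\lambda_i}2+\binom{\lambda_{i-1}}2}.$$

For fixed $j$, the product over $i<j$ is

$$(-\eta_j/\beta)^{\lambda_{j-1}}q^{-\binom{\lambda_{j-1}}2}s^{\lambda_1+\dots+\lambda_{j-1}} .$$

The pair containing the $i$th factor of $\Pi$ gives $(-bcs^{i-1})^{\lambda_i}q^{\binom{\lambda_i}2}$. The powers of $s$ cancel, and the total is $\prod_{i=1}^n(c\eta_{i+1})^{\lambda_i}$. Now multiply by the residues (4.1) and use

$$\sum_{i=1}^n\binom{d_i+1}2+\sum_{i=1}^{n-1}\lambda_i\lambda_{i+1}=\sum_{i=1}^n\lambda_i^2-\binom{\lambda_n}2 .$$

This gives the term of (5.2). ∎

*Proof of Proposition 5.1.* For a string of length $n$ we have $e_i=\log|\beta|-Q\lambda_i$ for $i\le n$, and $e_N=0$ in the unitary case. Lemma 5.2 therefore gives a summable bound on these terms that does not depend on $s$. Each such string is visible for small $s$. By Lemma 5.3 and dominated convergence, their sum, multiplied by $(q)_\infty^n$, tends to the claimed limit. The convergence is locally uniform in $\beta$, so the limit is holomorphic for $0<|\beta|<1$.

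A visible string of length $r<n$ has $e_n=-S$, and there are $O(S^n)$ such strings. By Lemma 5.2, their total contribution tends to zero uniformly on good circles.

Finally, fix two closed subintervals of $(0,1)$, one on each side of the given value of $|\beta|$. If $\delta$ is small enough, each interval contains a good radius for every $s$. Indeed, the excluded values of $\log|\beta|$ have measure $O(\delta)$, uniformly in $s$.

The difference between $(q)_\infty^n\Phi$ and the claimed limit tends to zero uniformly on these two circles. By Proposition 4.2 it is holomorphic between them, so the maximum principle completes the proof. ∎

We now apply this to the integrals of Section 3. Put $Y=y^2$.

**Proposition 5.4.** *The function $\mathcal I_G$ in the symplectic case, and $\mathcal I^{(\ell)}_G$ in the unitary case, has the continuation asserted in Theorem 3.2. It converges uniformly on $|t|=\tau$ to (5.1), respectively (5.2), with $\beta=c=t^{1/2}$ and*

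$$f_0=\begin{cases}1&G=A_{2N},\\[2mm] \dfrac{(t\eta_1^2)_\infty}{(t^{1/2}\eta_1,\ t^{1/2}Y^{\pm1}\eta_1)_\infty}&G=D_{2N+1},\\[4mm] (\eta_1\cdots\eta_N)^\ell&G=A_{2N-1},\\[2mm] \dfrac{(\eta_1\cdots\eta_N)^\ell\,(t\eta_1/\eta_N)_\infty}{(t,\ t^{1/2}\eta_1/Y,\ t^{1/2}Y/\eta_N)_\infty}&G=D_{2N}.\end{cases}$$

*Proof.* In the unitary case, first replace every $z_i$ by $s^{n/2}z_i$ and move the contour back to $\mathbb T^N$. No pole is crossed when $t$ is small. The inserted monomial becomes $(s^{Nn/2}z_1\cdots z_N)^\ell$, which has modulus $\exp(\ell\sum_ie_i)$. We choose $\omega$ with $\tau^{1/2}<\omega<1$.

By (2.2), the integral now equals $(q)_\infty^n\Phi$ with $\beta=c=t^{1/2}$. Apart from the monomial, $f$ consists of three groups of factors.

*Factors left over from the gamma functions that produce $\Delta$.* These are $(p,q)$-shifted factorials whose arguments contain a factor $p$. On $\Omega_s$ we have $z^\alpha=O(s^{-\varepsilon n})$, and $h\ge\varepsilon n+1$. So all these arguments are $O(s)$, except possibly those of the numerator factors $(ts^{h-1}z^\alpha;p,q)$. The latter arguments are bounded. At $z=s^{-\rho}\eta$ they tend to zero, unless $G$ is of type $D$ and $\alpha$ is the highest root. That root gives $(t\eta_1^2)_\infty$ or $(t\eta_1/\eta_N)_\infty$.

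*The functions $F_G$.* Each argument $w$ of a gamma function in $F_G$ stays in a fixed disc of radius less than $1$, and $pq/w=O(s)$. The arguments that do not tend to zero at $z=s^{-\rho}\eta$ give the $\eta$-dependent denominators of $f_0$.

*Constants.* These tend to $1$, with one exception. For $G=D_{2N}$ we have $1/\Gamma(s^N)=\Gamma(t)$, which tends to $1/(t)_\infty$.

Thus, for small $s$, the function $f$ is holomorphic in $z\in\Omega_s$ and in $t^{1/2}$ for $|t|\le\tau$, and (F1), (F2) hold uniformly. Proposition 4.2 gives the continuation, and Proposition 5.1 gives the limit. ∎

It remains to identify these limits on $|t|=\tau$. Uniform convergence on the whole disc then follows from the maximum principle.

## 6 Evaluating the limit: the symplectic case

We use the following form of the Bailey chain [3].

**Lemma 6.1.** *Let $(\varphi_k)$ be bounded, let $|a|<1$ and $u\ne0$, and put*

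$$\varphi_j^\sharp=\sum_{k=0}^j\frac{(q^{-j},aq^j)_k}{(q)_k}q^k\varphi_k .$$

*Then*

$$\sum_\lambda W_\lambda(a)\,\varphi_{\lambda_1}\frac{(u)_{\lambda_n}}{(-u)^{\lambda_n}q^{\binom{\lambda_n}2}}=\sum_{j\ge0}\frac{(1-aq^{2j})(a)_j}{(q)_j(a)_\infty}\,(a^jq^{j^2})^n\,\frac{(u)_j}{u^j}\,(aq^{j+1}/u)_\infty\,\varphi^\sharp_j . \tag{6.1}$$

*Proof.* A Bailey pair relative to $a$ is a pair of sequences satisfying

$$\mathsf b_k=\sum_{j\le k}\frac{\mathsf a_j}{(q)_{k-j}(aq)_{k+j}}.$$

By the inversion formula of [3], the partner of $\mathsf b_k=\varphi_k/(q)_k$ is

$$\mathsf a_j=(-1)^jq^{\binom j2}\frac{(1-aq^{2j})(a)_j}{(1-a)(q)_j}\,\varphi_j^\sharp .$$

Bailey's lemma shows that $a^jq^{j^2}\mathsf a_j$ and $\sum_{i\le k}a^iq^{i^2}\mathsf b_i/(q)_{k-i}$ again form a Bailey pair. Apply this $n-1$ times, and insert the result in the limiting form of the lemma,

$$\sum_k(u)_k(-aq/u)^kq^{\binom k2}\mathsf b_k=\sum_j(u)_j(-aq/u)^jq^{\binom j2}\frac{(aq^{j+1}/u)_\infty}{(aq)_\infty}\,\mathsf a_j .$$

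The sequence $\mathsf a_j$ grows at most exponentially, so all sums converge absolutely. ∎

If $\varphi_k=1$ for all $k$, the $q$-Chu–Vandermonde sum gives $\varphi_j^\sharp=a^jq^{j^2}$.

*Proof of Theorem 3.2(1).* Take $a=t$ and let $u\to\infty$ in (6.1). The limit in Proposition 5.4 becomes

$$\frac1{(t)_\infty}\sum_{j\ge0}(-1)^jt^{Nj}q^{Nj^2+\binom j2}(1-tq^{2j})\frac{(t)_j}{(q)_j}\,\varphi_j^\sharp . \tag{6.2}$$

For $G=A_{2N}$ we have $\varphi_j^\sharp=t^jq^{j^2}$, and (6.2) is (1.1) with $m=2N+3$.

For $G=D_{2N+1}$ we have $\varphi_k=(t^2q^{2k})_\infty/(tq^k,tq^kY^{\pm1})_\infty$. Hence

$$\varphi^\sharp_j=\varphi_0\;{}_4\phi_3\!\left(\begin{matrix}tY,\ t/Y,\ q^{-j},\ tq^j\\ tq^{1/2},\ -tq^{1/2},\ -t\end{matrix};q,q\right).$$

The Rogers polynomials have the representation [14, §7.4]

$$\frac{t^j(q)_{2j}}{(t^2)_{2j}}P_{2j}(y)={}_4\phi_3\!\left(\begin{matrix}q^{-2j},\ t^2q^{2j},\ t^{1/2}y,\ t^{1/2}/y\\ tq^{1/2},\ -tq^{1/2},\ -t\end{matrix};q,q\right).$$

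Singh's transformation [14, (III.21)] states that, for terminating series,

$${}_4\phi_3\!\left(\begin{matrix}A^2,B^2,C,D\\ ABq^{1/2},-ABq^{1/2},-CD\end{matrix};q,q\right)={}_4\phi_3\!\left(\begin{matrix}A^2,B^2,C^2,D^2\\ A^2B^2q,-CD,-CDq\end{matrix};q^2,q^2\right).$$

It sends both of the preceding series to the same series in base $q^2$. Therefore

$$\varphi_j^\sharp=\varphi_0\,\frac{t^j(q)_{2j}}{(t^2)_{2j}}P_{2j}(y),$$

and (6.2) is (1.2) with $m=2N+1$. ∎

## 7 Evaluating the limit: the unitary case

We need one more expansion of the Rogers polynomials.

**Lemma 7.1.** *For integers $j,L\ge0$,*

$$\sum_{r=0}^j\sum_{k=0}^L\genfrac[]{0pt}{}{j}{r}\genfrac[]{0pt}{}{L}{k}q^{r(L-k)}\,\frac{Y^{r+k}(t/Y)_{r+k}(tY)_{j-r}(tq^j)_k}{(t^2)_{j+k}}=\frac{y^{j+L}(q)_{j+L}}{(t^2)_{j+L}}P_{j+L}(y).$$

*Proof.* Denote the left side by $H(j,L)$, and the fraction in it by $T^j_{r,k}$. For $L=0$ the claim follows from (2.3) and the $q$-binomial theorem, applied to

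$$\frac{(tw)_\infty}{(Yw)_\infty}\cdot\frac{(tYw)_\infty}{(w)_\infty}.$$

It is therefore enough to prove $H(j,L+1)=H(j+1,L)$.

Let $\sum'$ denote summation over $r,k$ with weight $\genfrac[]{0pt}{}{j}{r}\genfrac[]{0pt}{}{L}{k}q^{r(L-k)}$. The two $q$-Pascal rules give

$$H(j,L+1)={\sum}'\big(q^rT^j_{r,k}+q^{L-k}T^j_{r,k+1}\big)={\sum}'\big(q^{r+k}T^j_{r,k}+T^j_{r,k+1}\big),$$

$$H(j+1,L)={\sum}'\big(q^rT^{j+1}_{r,k}+q^{L-k}T^{j+1}_{r+1,k}\big).$$

Directly from the definition of $T$,

$$(1-tq^j)T^{j+1}_{r+1,k}=T^j_{r,k+1},$$

$$(1-tq^j)q^rT^{j+1}_{r,k}=q^rT^j_{r,k}-tq^j\big(q^{r+k}T^j_{r,k}+T^j_{r,k+1}\big).$$

Substituting these gives $(1-tq^j)H(j+1,L)=H(j,L+1)-tq^jH(j,L+1)$, as required. ∎

*Proof of Theorem 3.2(2).* The substitution $z\mapsto1/z$ shows that $\mathcal I_G$ is invariant under $(x,y)\mapsto(1/x,1/y)$. The same is true of $\mathcal M_G$, so we may assume $\ell\ge0$.

In (5.2) put $u=t^{1/2}/\eta$. The factor $(\eta_1\cdots\eta_N)^\ell$ equals $t^{N\ell/2}u^{-\ell}q^{\ell\sum\lambda_i}$. We can therefore apply (6.1) under the integral, with $a=tq^\ell$ and

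$$\varphi_k=1\quad(G=A_{2N-1}),\qquad\quad \varphi_k(u)=\frac{(tq^ku)_\infty}{(t,\ tq^k/Y,\ Yu)_\infty}\quad(G=D_{2N}).$$

Write $L=j+\ell$, so that $a^jq^{j^2}=t^jq^{jL}$. We have

$$u^{-L}\,\frac{(aq^{j+1}/u)_\infty}{(t/u)_\infty}=\frac{u}{\prod_{k=0}^L(u-tq^k)} .$$

The contour $|u|=|t|^{1/2}$ encloses the points $t,tq,\dots,tq^L$ and no other pole. The integral is thus the divided difference at these points, which we denote by $\mathcal D_L$. We obtain

$$\lim_{s\to0}\mathcal I_G^{(\ell)}=\frac{t^{N\ell/2}}{(t)_\infty}\sum_{j\ge0}(1-tq^{j+L})\frac{(t)_L}{(q)_j}(t^jq^{jL})^{N-1}\,\mathcal D_L\!\left[\frac{\varphi_j^\sharp(u)}{(q^ju)_\infty}\right]. \tag{7.1}$$

By induction on $k$, the divided difference of $(Au)_\infty/(Bu)_\infty$ at $w,wq,\dots,wq^k$ is

$$\frac{B^k(A/B)_k}{(q)_k}\,\frac{(Aq^kw)_\infty}{(Bw)_\infty}. \tag{7.2}$$

For $G=A_{2N-1}$ we have $\varphi_j^\sharp=t^jq^{jL}$. By (7.2), the last factor of (7.1) is then

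$$\frac{t^jq^{2jL}(t)_j}{(q)_L(t)_\infty}.$$

So (7.1) is the coefficient of $x^{-\ell}$ in (1.1) with $m=2N+2$.

For $G=D_{2N}$ we use

$$(C)_j\;{}_3\phi_2\!\left(\begin{matrix}q^{-j},A,B\\ C,0\end{matrix};q,q\right)=\sum_{r=0}^j\genfrac[]{0pt}{}{j}{r}A^r(B)_r\,B^{j-r}(C/B)_{j-r},$$

which restates the generating function of the Al-Salam–Chihara polynomials [16, §14.8]. With $A=tq^L$, $B=t/Y$ and $C=tu$, it gives

$$\frac{\varphi_j^\sharp(u)}{(q^ju)_\infty}=\frac{t^j}{(t,t/Y)_\infty}\sum_{r=0}^j\genfrac[]{0pt}{}{j}{r}q^{Lr}Y^{r-j}(t/Y)_r\,\frac{(tq^ju)_\infty}{(Yq^{j-r}u)_\infty}\cdot\frac1{(q^ju)_\infty}.$$

Apply the Leibniz rule for divided differences to the last two factors. Use the points $t,\dots,tq^k$ for the first and $tq^k,\dots,tq^L$ for the second. By (7.2) the result is

$$\mathcal D_L\!\left[\frac{\varphi_j^\sharp(u)}{(q^ju)_\infty}\right]=\frac{(t^2)_\infty}{(t,t,tY^{\pm1})_\infty}\,\frac{t^jq^{jL}(t)_j}{(q)_L}\,Y^{-j}H(j,L).$$

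By Lemma 7.1, (7.1) now equals

$$y^\ell\frac{(t^2)_\infty}{(t,t,t,tY^{\pm1})_\infty}\sum_{j\ge0}(1-tq^{j+L})\frac{(t)_j(t)_L}{(q)_j(q)_L}\,t^{N(j+L)/2}q^{NjL}\,\frac{(q)_{j+L}}{(t^2)_{j+L}}P_{j+L}(y).$$

This is $y^\ell$ times the coefficient of $x^{-\ell}$ in (1.2) with $m=2N$. Since $X=xy$, it is the coefficient of $X^{-\ell}$. ∎

## 8 Examples: rank one and the Schur index

The case $G=A_2$ shows the connection with [6] directly. The duplication formula writes $\Gamma(sz^2)$ as a product of eight elliptic gamma functions. Up to a prefactor, $\mathcal I_{A_2}$ is then the ten-parameter integral $E^2$ of [6], with exponents of $p$ equal to

$$\Big(-\tfrac15,\ \tfrac1{10},\tfrac1{10},\tfrac1{10},\tfrac1{10},\ \tfrac25,\ \tfrac35,\tfrac35,\tfrac35,\tfrac35\Big).$$

This point lies on the boundary of their polytope $P^{(2)}$. The function which [6, Proposition 4.3] attaches to it is the Rogers–Ramanujan series $\sum_kt^kq^{k^2}/(q)_k$, in agreement with (1.3).

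In general rank, putting $t=q$ in the limit gives the Schur index. In the symplectic case the Jacobi triple product sums (1.1) and (1.2), and we find

$$\lim_{p\to0}\mathcal I_{A_{2N}}\Big|_{t=q}=\prod_{\substack{k\ge1\\ k\not\equiv0,\pm1\ (\mathrm{mod}\ 2N+3)}}\frac1{1-q^k},$$

$$\lim_{p\to0}\mathcal I_{D_{2N+1}}\Big|_{t=q}=\prod_{\substack{k\ge1\\ k\not\equiv0\ (\mathrm{mod}\ 2N+1)}}\frac1{(1-q^k)(1-q^ky^2)(1-q^ky^{-2})}.$$

These are the vacuum characters of the $(2,2N+3)$ Virasoro minimal model and of $\widehat{\mathfrak{sl}}_2$ at level $-4N/(2N+1)$. They agree with the Schur indices predicted by Córdova and Shao [9].

## 9 Beyond the Macdonald limit

Two related questions are not settled here.

First, enhanced supersymmetry predicts that $\mathcal I_G$ is independent of $p$ when $t=q$. We have determined its value at $p=0$, but we have not proved this independence.

Second, quiver gauge theories have been proposed for more general Argyres–Douglas theories [2, 4]. In their integrals the strings of residues can span more than one period $p$. The $p$-dependent factors then no longer satisfy (F1), so Lemma 5.2 would have to be replaced by an estimate for the full elliptic integrand.
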